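\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pa}[thm]{}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\btG}{\tilde{\mathbf{G}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
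\DeclareMathOperator{\sgn}{sgn}

\title[Characters Detecting Rational Unipotent Classes]{Characters Detecting the Rational Unipotent Classes of a Finite Reductive Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bG$ be any connected reductive group defined over a finite field of good characteristic. For every rational unipotent element $u$ we find an irreducible character, with unipotent support the class of $u$, whose dual occurs once in the generalised Gelfand--Graev character of $u$ and in no other such character attached to the same geometric class. Its generic denominator is $|A_{\bG}(u)^F|$. This extends results of Lusztig, H\'ezard and Taylor, and proves Kawanaka's integral basis conjecture for all connected reductive groups. We also settle the cases of spin and half-spin groups excluded from Taylor's theorem.
\end{abstract}

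\maketitle

\section{Introduction}

In this article $\bG$ is a connected reductive algebraic group over $\overline{\mathbb{F}}_p$, the prime $p$ is good for $\bG$, and $F:\bG\to\bG$ is the Frobenius endomorphism of an $\mathbb{F}_q$-structure. Bold letters stand for algebraic groups and ordinary letters for their groups of fixed points, so $G=\bG^F$. For a unipotent element $u$ we write $\cO_u$ for its $\bG$-class, $A_{\bG}(u)$ for $C_{\bG}(u)/C_{\bG}(u)^\circ$, and $Z_{\bG}(u)$ for the image of $Z(\bG)$ in $A_{\bG}(u)$.

A character $\chi\in\Irr(G)$ has a unipotent support $\cO_\chi$, see \cite{Lus92,GM00}. It also has a generic denominator $n_\chi$, the positive integer for which $n_\chi\chi(1)$ is given by a monic polynomial in $q$. When $\bG$ is simple and adjoint, Lusztig \cite{Lus09} and H\'ezard \cite{Hez04} showed that every $F$-stable class $\cO_u$ supports a character with $n_\chi=|A_{\bG}(u)|$. Taylor \cite{Tay14,Tay13} treated all simple groups, obtaining $n_\chi=|A_{\bG}(u)^F|$ for a well-chosen $u$. The main theorem of \cite{Tay14} gives a family of characters with five properties (P1)--(P5), recalled below. The last two are not asserted when $\bG$ is a spin or half-spin group and $A_{\bG}(u)$ is non-abelian.

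The principal application of these results is to a conjecture of Kawanaka \cite[3.3.1]{Kaw85}: the generalised Gelfand--Graev characters $\Gamma_u$ should form a $\mathbb{Z}$-basis of the unipotently supported virtual characters of $G$. For large $p$ and $q$, this was proved by Geck and H\'ezard \cite{GH08} when $Z(\bG)$ is connected, following Kawanaka's work on type $\ty A$ and the exceptional types. It was proved by Taylor \cite{Tay13} for simple groups other than spin and half-spin groups. The tools needed to pass to good characteristic were supplied in \cite{Tay16}. More recently Wang \cite{Wan26} and Li--Wang \cite{LW26} have determined the rational wave front sets for symplectic, orthogonal and special orthogonal groups in large characteristic. Arote--Mishra \cite{AM26} use the $\Gamma_u$ to separate cuspidal characters, including those of spin groups.

We remove from Taylor's result both the assumption that $\bG$ is simple and the assumption that $u$ is well chosen (Theorem~\ref{thm:A}). Kawanaka's conjecture follows, with no condition on $\bG$, on $q$ or on the good prime $p$ (Corollary~\ref{cor:kaw}). For simple groups we show that (P4) has no exceptions, and we find exactly when (P5) can be achieved (Theorem~\ref{thm:B}). It cannot always be achieved. What holds instead is that a character splits on restriction in the same way as the rational class that it detects.

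We use two case by case results on Weyl groups, due to Lusztig and to H\'ezard, but not the case analysis of \cite{Tay14}. The plan of combining multiplicity one with Clifford theory is that of \cite{GH08,Tay13}.

The results are stated in Section~\ref{sec:state}, and Section~\ref{sec:setup} lists what we need from the literature. Section~\ref{sec:good} proves (P4). Section~\ref{sec:detect} finds the required characters in adjoint groups and gives a criterion for descending them. We construct suitable $F$-stable families in Section~\ref{sec:stable} and verify the criterion in Section~\ref{sec:linear}. Section~\ref{sec:proofs} completes the proofs.

\section{Stating The Results}\label{sec:state}

\begin{pa}\label{pa:pairs}
Suppose first that $Z(\bG)$ is connected. Let $\bG^\star$ be a dual group, whose Frobenius endomorphism we also call $F$. Let $\bT^\star$ be an $F$-stable maximal torus of an $F$-stable Borel subgroup of $\bG^\star$, and identify its Weyl group with the Weyl group $\bW$ of $\bG$. For a unipotent class $\cO$, let $d(\cO)$ be the dimension of the variety of Borel subgroups containing a given element of $\cO$. Let $E_{\cO}\in\Irr(\bW)$ be the Springer correspondent of the trivial local system on $\cO$. If $E'\in\Irr(\bW)$ corresponds to some local system on $\cO$, we put $\cO_{E'}=\cO$ and $d(E')=d(\cO)$.

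A \emph{pair} $(s,E)$ of $\bG$ consists of $s\in\bT^\star$ and a special character $E$ of the stabiliser $\bW(s)$. There is a unique class $\cO$ with $j_{\bW(s)}^{\bW}(E)=E_{\cO}$, and we say that the pair lies \emph{over} $\cO$. Following \cite{Gec99,Tay14}, it is \emph{$d$-good} if
\[
\Ind_{\bW(s)}^{\bW}(E)=E_{\cO}+\text{a sum of characters $E'$ with }d(E')>d(\cO).
\]
We call the pair \emph{quasi-isolated} if the image of $s$ in the adjoint quotient of $\bG^\star$ is quasi-isolated in the sense of \cite{Bon05}. We call it \emph{$F$-stable} if its $\bW$-orbit is $F$-stable. By \cite{Lus84a} the set $\Irr(G)$ is partitioned into families $\cF(s,E)$, indexed by the orbits of $F$-stable pairs. If $(s,E)$ lies over $\cO$, then every member of $\cF(s,E)$ has unipotent support $\cO$.
\end{pa}

\begin{pa}
Now let $\bG$ be arbitrary. Fix a regular embedding $\bG\to\btG$ and an adjoint quotient $\btG\to\bG_{\ad}$. The map $\tilde G\to G_{\ad}$ is onto, so by inflation we view the pairs and families of $\bG_{\ad}$ as pairs and families of $\btG$. The restriction of $\rho\in\Irr(\tilde G)$ to $G$ is multiplicity free \cite{Lus88}, and we let $r(\rho)$ be its number of constituents. Each constituent $\chi$ satisfies $\cO_\chi=\cO_\rho$ and $n_\chi=r(\rho)n_\rho$.

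Let $D$ be Alvis--Curtis duality and let $\chi^*=\pm D(\chi)\in\Irr(G)$. For a unipotent element $u\in G$ we set
\[
m(u,\chi)=\langle\Gamma_u,\chi^*\rangle .
\]
\end{pa}

\begin{definition}
A character $\chi\in\Irr(G)$ \emph{detects} a unipotent element $u\in G$ if $\cO_\chi=\cO_u$, $m(u,\chi)=1$, and $m(v,\chi)=0$ for all $v\in\cO_u^F$ which are not $G$-conjugate to $u$.
\end{definition}

\begin{thm}\label{thm:A}
Let $\bG$ be any connected reductive group, let $p$ be good for $\bG$, and let $\cO$ be an $F$-stable unipotent class. There is an $F$-stable, quasi-isolated and $d$-good pair $(s,E)$ of $\bG_{\ad}$ over $\cO$ such that the following hold for every $u\in\cO^F$.
\begin{enumerate}
\item[(a)] Some $\rho\in\cF(s,E)$ detects $u$ in $G_{\ad}$.
\item[(b)] For each such $\rho$, the restriction of $\rho$ to $G$ has a constituent $\chi_u$ which detects $u$ in $G$. Moreover $n_{\chi_u}=|A_{\bG}(u)^F|$.
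\end{enumerate}
\end{thm}

\begin{cor}[Kawanaka's conjecture]\label{cor:kaw}
Let $\bG$ be any connected reductive group and let $p$ be good for $\bG$. As $u$ runs over representatives of the unipotent classes of $G$, the characters $\Gamma_u$ form a $\mathbb{Z}$-basis of the group of unipotently supported virtual characters of $G$.
\end{cor}

\begin{rem}
The hypothesis on $p$ in Theorem~\ref{thm:A} is necessary, even for the numerical statement. Let $p$ be bad and let $u\in G$ be regular unipotent. Then $u\notin C_{\bG}(u)^\circ$ by \cite{Spr66}, so $p$ divides $|A_{\bG}(u)^F|$. By \cite[Theorem 3.7]{GM00}, a character $\chi$ with support $\cO_u$ lies under a semisimple character $\rho$ of $\tilde G$. So $n_\chi=r(\rho)$ divides $|\tilde G/G|$, which is prime to $p$.
\end{rem}

\begin{pa}
Suppose that $\bG$ is simple. An element $u\in\cO^F$ is \emph{well chosen} if $|A_{\bG}(u)^F|=|Z_{\bG}(u)^F||A_{\btG}(u)|$. Such elements exist by \cite[\S2]{Tay13}. Fix one. For an $F$-stable pair $(s,E)$ of $\btG$ and $\rho\in\cF(s,E)$, the properties considered in \cite[\S2]{Tay14} are the following.
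\begin{enumerate}
\item[(P1)] $n_\rho=|A_{\btG}(u)|$.
\item[(P2)] $r(\rho)=|Z_{\bG}(u)^F|$.
\item[(P3)] $(s,E)$ lies over $\cO$.
\item[(P4)] $(s,E)$ is $d$-good.
\item[(P5)] $r(\rho')=|Z_{\bG}(u)^F|$ for all $\rho'\in\cF(s,E)$.
\end{enumerate}
In \cite{Tay14} the number $r(\rho)$ appears as the order of the stabiliser of the Jordan correspondent of $\rho$. The two numbers are equal by \cite{Lus88}.
\end{pa}

\begin{thm}\label{thm:B}
Let $\bG$ be simple, let $p$ be good, and let $\cO$ be an $F$-stable unipotent class. Consider the condition
\begin{quote}
$(*)$\quad $\bG$ is a spin or half-spin group, $A_{\bG}(u)$ is non-abelian, and $F$ acts trivially on $Z(\bG)$.
\end{quote}
\begin{enumerate}
\item[(a)] For any pair, {\rm(P1)} and {\rm(P3)} imply {\rm(P4)}.
\item[(b)] There are an $F$-stable quasi-isolated pair $(s,E)$ and $\rho\in\cF(s,E)$ satisfying {\rm(P1)--(P4)}. If $(*)$ does not hold, this pair satisfies {\rm(P5)} as well.
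\item[(c)] If $(*)$ holds, no pair satisfies {\rm(P1)}, {\rm(P3)} and {\rm(P5)}. In this case the family in {\rm(b)} has $|A_{\btG}(u)|^2$ members. Exactly $|A_{\btG}(u)|$ of them satisfy {\rm(P2)}, and the others have $r=\frac12|Z_{\bG}(u)^F|$.
\end{enumerate}
\end{thm}

For example, $(*)$ holds for the class of $\mathrm{Spin}_9$ with Jordan blocks $(5,3,1)$.

\section{The Setup}\label{sec:setup}

\begin{pa}\label{pa:families}
Assume that $Z(\bG)$ is connected and let $(s,E)$ be a pair. Lusztig attaches a finite group $\cG_E$ to the family of $E$, and we write $f_E=|\cG_E|$. This group is a direct product over the irreducible components of $\bW(s)$. Each factor is an elementary abelian $2$-group or, for a component of exceptional type, possibly $\fS_3$, $\fS_4$ or $\fS_5$. We call a component \emph{essential} if its factor is non-trivial. Components of type $\ty A$ are never essential.

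If the pair is $F$-stable, then $F$, corrected by an element of $\bW$ so as to fix $s$, permutes the components of $\bW(s)$. We use the following facts from \cite[Chapter 4]{Lus84a}, in particular 4.23 and 4.26.3 there.
\begin{enumerate}
\item[(F1)] The almost character $R$ attached to $(s,E)$ has norm $1$, and $R=\sum_{\rho\in\cF(s,E)}\pm n_\rho^{-1}\rho$.
\item[(F2)] Each $n_\rho$ divides $f_E$. If all components are of classical type, then $n_\rho$ is constant on $\cF(s,E)$.
\item[(F3)] Suppose $F$ stabilises every essential component. If $\cG_E$ is abelian, then $n_\rho=f_E$ for all $\rho\in\cF(s,E)$. If $\cG_E$ is $\fS_3$, $\fS_4$ or $\fS_5$, then the family is indexed by the conjugacy classes of couples $(x,\sigma)$, with $x\in\cG_E$ and $\sigma\in\Irr(C_{\cG_E}(x))$, and $n_{(x,\sigma)}=|C_{\cG_E}(x)|/\sigma(1)$.
\end{enumerate}
\end{pa}

\begin{pa}\label{pa:gggr}
We take the $\Gamma_u$ as constructed in \cite{Tay16}. Let $\pi:\bG\to\bG'$ be \emph{isotypic}, by which we mean that $\pi$ is defined over $\mathbb{F}_q$, has central kernel, and has image containing the derived subgroup. We identify the unipotent elements of the two groups. Their generalised Gelfand--Graev characters are induced from the same characters of the same unipotent subgroups, and $D$ commutes with composition with $\pi$. Thus, for $\rho\in\Irr(G')$, $\chi\in\Irr(G)$ and $g\in G'$,
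\begin{equation}\label{eq:compat}
m(u,\rho)=\sum_{\chi'\in\Irr(G)}\langle\rho\circ\pi,\chi'\rangle\, m(u,\chi'),
\qquad m({}^gu,{}^g\chi)=m(u,\chi).
\end{equation}
The construction is also compatible with direct products and with restriction of scalars. We need three further facts.
\begin{enumerate}
\item[(G1)] If $m(v,\chi)\neq0$ then $v\in\overline{\cO_\chi}$.
\end{enumerate}
For the other two, assume that $Z(\bG)$ is connected and $\bG_{\ad}$ is simple.
\begin{enumerate}
\item[(G2)] The function $D(\Gamma_u)$ is supported on the unipotent elements $v$ with $u\in\overline{\cO_v}$, and $\sum_{v\in\cO_u^F}D(\Gamma_u)(v)=|G|\,q^{-d(\cO_u)}$.
\item[(G3)] If $\rho\in\Irr(G)$ and $v$ runs over representatives of the $G$-classes in $\cO_\rho^F$, then
\[
\sum_v\frac{m(v,\rho)}{|A_{\bG}(v)^F|}=\frac1{n_\rho}.
\]
\end{enumerate}
Statement (G1) is the theorem on wave front sets \cite{Lus92,AA07,Tay16}. Statements (G2) and (G3) are consequences of Lusztig's formula for $\Gamma_u$; see \cite[6.13, 8.6, 11.2]{Lus92}, \cite[2.4]{Gec99} and \cite[Remark 3.8]{GM00}, and compare the proof of \cite[Proposition 4.3]{GH08}. For the groups in question, Taylor \cite{Tay16} has extended that formula and these consequences to all good $p$ and all $q$. In type $\ty A$ one passes through $\mathrm{GL}_n$.
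\end{pa}

\begin{pa}\label{pa:centre}
For the rest of this section let $\bG$ be simple and adjoint, so that $\bH=\bG^\star$ is simply connected. Let $\bG_{\simc}\to\bG$ be a simply connected cover, and let $S$ be the image of $G_{\simc}$ in $G$. Put $Z=Z(\bG_{\simc})$ and $\Omega=Z(\bH)$. Duality identifies $\Omega$ with $\Irr(Z)$. The Lang map gives $G/S\cong Z/(F-1)Z$, and so
\[
\Omega^F=\Irr(G/S).
\]
The group $\Omega$ acts on pairs by $(s,E)\mapsto(zs,E)$. We denote by $\Omega_{s,E}$ the stabiliser of the $\bW$-orbit of $(s,E)$. Tensoring with $z\in\Omega^F$ carries $\cF(s,E)$ to $\cF(zs,E)$.

Replace $s$ by an $F$-fixed conjugate. Under Jordan decomposition, $z\in\Omega_{s,E}^F$ then acts on $\cF(s,E)$ through the automorphism of $C_{\bH}(s)$ given by a rational element conjugating $s$ to $zs$, see \cite[Proposition 8.1]{Lus88}. An automorphism of a simple algebraic group which commutes with $F$ moves only unipotent characters that are alone in their family; see \cite[Proposition 6.6]{DM90} or the list in \cite[\S4]{Tay14}. Hence:
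\begin{enumerate}
\item[(F4)] If $F$ and $z\in\Omega_{s,E}^F$ both stabilise every essential component, then $z$ fixes every member of $\cF(s,E)$.
\end{enumerate}
\end{pa}

\begin{pa}\label{pa:components}
The group $A_{\bG}(u)$ is an elementary abelian $2$-group or, in exceptional type, possibly $\fS_3$, $\fS_4$ or $\fS_5$. For $u\in G$, the action of $F$ on it is inner \cite[\S2]{Tay13}. So, as $v$ runs over the $G$-classes in $\cO_u^F$, the numbers $|A_{\bG}(v)^F|$ are the centraliser orders of the conjugacy classes of $A_{\bG}(u)$.

In types $\ty B$ and $\ty D$, let $\vartheta\in Z$ generate the kernel of the map onto the special orthogonal group. Suppose that $\vartheta\notin C_{\bG_{\simc}}(u)^\circ$ and $A_{\bG}(u)\neq1$. Then $Z$ embeds in $A_{\bG_{\simc}}(u)$ as its centre, and the derived subgroup of $A_{\bG_{\simc}}(u)$ is $\langle\vartheta\rangle$. This follows from the presentation in \cite[14.3]{Lus84b}, recalled in \cite[\S2]{Tay13}. There $A_{\bG_{\simc}}(u)$ is the even part of a group with one generator for each odd Jordan block, and any two of these generators have commutator $\vartheta$.
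\end{pa}

\begin{lem}\label{lem:essential}
Let $\bG$ be simple and adjoint, and let $(s,E)$ be an $F$-stable pair. There are at most two essential components, and $F$ stabilises each of them. If there are two, then $z\in\Omega_{s,E}$ exchanges them if and only if $\bG$ is of type $\ty B$ or $\ty D$ and $z(\vartheta)=-1$.
\end{lem}

\begin{proof}
In type $\ty A$, in type $\ty D_4$ and in the exceptional types, a proper subdiagram of the extended Dynkin diagram has at most one component not of type $\ty A$. In the remaining cases consider the natural symplectic or orthogonal module of $\bH$. A component not of type $\ty A$ belongs to the eigenvalue $1$ or $-1$ of $s$, and there is at most one for each. Both eigenvalues are preserved by $F$. They are exchanged by $z$ exactly when $z$ acts as $-1$ on the module, which is the stated condition.
\end{proof}

\section{Maximal Pairs are $d$-Good}\label{sec:good}

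In this section $Z(\bG)$ is connected. We call a pair $(s,E)$ over $\cO_u$ \emph{maximal} if $f_E=|A_{\bG}(u)|$.

\begin{prop}[Lusztig, H\'ezard; see {\cite[Propositions 2.3 and 2.4]{GH08}}]\label{prop:GH}
Every pair $(s,E)$ over $\cO_u$ satisfies $f_E\leqslant|A_{\bG}(u)|$. If it is maximal and $s$ is isolated in $\bG^\star$, then it is $d$-good.
\end{prop}

We remove the assumption that $s$ is isolated by inducing unipotent classes.

\begin{lem}\label{lem:induction}
Let $\bP=\bL\bU$ be a standard parabolic subgroup with its Levi decomposition.
\begin{enumerate}
\item[(a)] If $E'\in\Irr(\bW)$ occurs in $\Ind_{\bW_{\bL}}^{\bW}(E'')$, where $E''$ is irreducible, then $d(E')\geqslant d(E'')$. Here $d(E'')$ is computed in $\bL$.
\item[(b)] Let $v\in\bL$ be unipotent, let $\mathcal{C}$ be its $\bL$-class, and let $\cO_u$ be the class induced from $\mathcal{C}$. Then $|A_{\bL}(v)|\leqslant|A_{\bG}(u)|$. If equality holds, then $\Ind_{\bW_{\bL}}^{\bW}(E_{\mathcal{C}})$ is the sum of $E_{\cO_u}$ and characters $E'$ with $d(E')>d(\cO_u)$.
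\end{enumerate}
\end{lem}

\begin{proof}
For unipotent elements $x\in\bG$ and $y\in\bL$, put $Y_{x,y}=\{g\in\bG\mid g^{-1}xg\in y\bU\}$. Suppose that $E'$ and $E''$ correspond to $(x,\phi')$ and $(y,\phi'')$ under the Springer correspondence. The restriction formula \cite[Theorem 8.3]{Lus84b} says that $\langle\Ind E'',E'\rangle$ is the multiplicity of $\phi'\boxtimes\overline{\phi''}$ in the permutation character of $A_{\bG}(x)\times A_{\bL}(y)$ on the irreducible components of $Y_{x,y}$ of dimension $\frac12(\dim C_{\bG}(x)+\dim C_{\bL}(y))+\dim\bU$.

If $Y_{x,y}\neq\emptyset$, then $x$ lies in the closure of the class induced from that of $y$. Induction of classes preserves $d$ by \cite[Theorem 1.3]{LS79}. This proves (a), and shows that equality in (a) forces $\cO_{E'}$ to be induced from $\cO_{E''}$.

For (b) take $u\in v\bU$ and put $\bQ=C_{\bL}(v)\bU$. By \cite[Theorem 1.3]{LS79} we have $C_{\bG}(u)^\circ\leqslant\bP$, and $\cO_u\cap\mathcal{C}\bU$ is a single $\bP$-class, open in $\mathcal{C}\bU$. So $\cO_u\cap v\bU$ is a single $\bQ$-orbit. It is irreducible, hence a single $\bQ^\circ$-orbit. Therefore $C_{\bP}(u)$ maps onto $\bQ/\bQ^\circ=A_{\bL}(v)$, and
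\[
|A_{\bL}(v)|\leqslant|C_{\bP}(u)/C_{\bG}(u)^\circ|\leqslant|A_{\bG}(u)|.
\]
If the outer terms are equal, then $C_{\bG}(u)=C_{\bP}(u)\leqslant\bQ$, so $Y_{u,v}=C_{\bG}(u)\bQ=\bQ$. The components of $Y_{u,v}$ are then permuted transitively by $A_{\bL}(v)$. So $\phi'\boxtimes1$ occurs in the permutation character only for $\phi'=1$, and then once.
\end{proof}

\begin{prop}\label{prop:good}
Every maximal pair is $d$-good.
\end{prop}

\begin{proof}
Let $(s,E)$ be maximal over $\cO_u$. Let $\bL^\star$ be the smallest Levi subgroup containing $C_{\bG^\star}(s)$. After conjugating, we may assume that it is dual to a standard Levi subgroup $\bL$. The centre of $\bL$ is connected, and $s$ is isolated in $\bL^\star$. As a pair of $\bL$, let $(s,E)$ lie over the class $\mathcal{C}$ of $v$. By \cite[Theorem 3.5]{LS79} and transitivity of $j$-induction, $\cO_u$ is induced from $\mathcal{C}$. Proposition~\ref{prop:GH} and Lemma~\ref{lem:induction} give
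\[
f_E\leqslant|A_{\bL}(v)|\leqslant|A_{\bG}(u)|=f_E.
\]
So $(s,E)$ is maximal for $\bL$, hence $d$-good for $\bL$. Now induce from $\bW_{\bL}$ to $\bW$. Apply Lemma~\ref{lem:induction}(b) to $E_{\mathcal{C}}$, and Lemma~\ref{lem:induction}(a) to the other constituents of $\Ind_{\bW(s)}^{\bW_{\bL}}(E)$.
\end{proof}

\section{Detecting Characters}\label{sec:detect}

\subsection*{Groups with a Connected Centre}

\begin{pa}\label{pa:criterion}
Assume that $Z(\bG)$ is connected and $\bG_{\ad}$ is simple, and write $a_u=|A_{\bG}(u)^F|$. Let $u\in\cO_\rho^F$ satisfy $m(u,\rho)\neq0$. By (G3) we have $n_\rho\leqslant a_u$, with equality if and only if $\rho$ detects $u$. In particular, a character $\rho$ with $n_\rho=|A_{\bG}(u)|$ detects some element of $\cO_\rho^F$. The next lemma is a companion to (G3) in which one sums over characters rather than classes.
\end{pa}

\begin{lem}\label{lem:row}
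In this situation let $(s,E)$ be an $F$-stable $d$-good pair over $\cO$. Then for every $u\in\cO^F$ we have
\[
\sum_{\rho\in\cF(s,E)}\frac{m(u,\rho)}{n_\rho}=1.
\]
\end{lem}

\begin{proof}
Let $R$ be as in (F1). For $F$-stable $E'\in\Irr(\bW)$, let $Q_{E'}$ be the restriction to the unipotent elements of the corresponding unipotent almost character. Expanding Green functions in terms of the $Q_{E'}$, we get $R=\sum c_{E'}Q_{E'}$ on unipotent elements. Here $c_{E'}$ is the trace of a rational operator of finite order on $\Hom_{\bW(s)}(E,E')$. So $c_{E_{\cO}}=\pm1$ and, as the pair is $d$-good, every other non-zero term has $d(E')>d(\cO)$.

The function $Q_{E'}$ is supported on $\overline{\cO_{E'}}$, and $Q_{E_{\cO}}$ has the constant value $\pm q^{d(\cO)}$ on $\cO^F$. This is the geometric description of Green functions, which is valid for all $q$ by \cite{Sho95}. By (G2), only $\cO^F$ contributes to $\langle D(\Gamma_u),R\rangle$, and this scalar product is a sign independent of $u$. By (F1) there are therefore signs $\epsilon_\rho$, independent of $u$, such that
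\[
\sum_\rho\epsilon_\rho\,m(u,\rho)/n_\rho=1 .
\]
Divide by $a_u$ and sum over the $G$-classes in $\cO^F$. As $\sum_u a_u^{-1}=1$, (G3) gives $\sum_\rho\epsilon_\rho n_\rho^{-2}=1$. But $\sum_\rho n_\rho^{-2}=\langle R,R\rangle=1$, so every $\epsilon_\rho$ is $1$.
\end{proof}

For large $p$ and $q$ the next statement is \cite[Proposition 4.3 and Remark 4.4]{GH08}, where the non-abelian case is read off from Kawanaka's explicit formulas. See also \cite{Gec99,DLM14,BDT20}. We deduce it from the two sum formulas by counting.

\begin{prop}\label{prop:detect}
Let $\bG$ be simple and adjoint, and let $(s,E)$ be an $F$-stable maximal pair over $\cO$. Then each $u\in\cO^F$ is detected by a member of $\cF(s,E)$. If $A_{\bG}(u)$ is abelian, then $\cF(s,E)$ has $f_E^2$ members, each member detects some element of $\cO^F$, and each $u\in\cO^F$ is detected by exactly $f_E$ members.
\end{prop}

\begin{proof}
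By Lemma~\ref{lem:essential} we may use (F3). If $A_{\bG}(u)$ is abelian, then $f_E$ is a power of $2$, so $\cG_E$ is abelian and every $n_\rho$ equals $f_E=|A_{\bG}(u)|$. All the claims follow from (F1), \ref{pa:criterion} and Lemma~\ref{lem:row}.

Otherwise $A_{\bG}(u)\cong\cG_E\cong\fS_k$ with $k\in\{3,4,5\}$. Put $c=a_u$ and suppose that no member of the family detects $u$. Let $n_\rho\geqslant c$ and $m(v,\rho)\neq0$, with $v\in\cO^F$. By \ref{pa:criterion} we have $a_v\geqslant c$, and $v$ is not conjugate to $u$. So (G3) and Lemma~\ref{lem:row} give
\[
\sum_{n_\rho\geqslant c}\frac1{n_\rho^2}
=\sum_{n_\rho\geqslant c}\sum_v\frac{m(v,\rho)}{n_\rho a_v}
\leqslant-\frac1c+\sum_{a_v\geqslant c}\frac1{a_v}
=-\frac1c+\sum_{\substack{(x,\sigma)\\|C(x)|\geqslant c}}\frac1{n_{(x,\sigma)}^2},
\]
where $C(x)=C_{\fS_k}(x)$. The last step uses \ref{pa:components} and $\sum_\sigma n_{(x,\sigma)}^{-2}=|C(x)|^{-1}$. Hence $T\geqslant1/c$, where $T$ is the sum of $n_{(x,\sigma)}^{-2}$ over those $(x,\sigma)$ with $n_{(x,\sigma)}<c\leqslant|C(x)|$.

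If $c=k!$ then $T=1/c-2/c^2$, a contradiction. So $c$ is the order of a proper centraliser, and is at most $3$, $8$, $12$ for $k=3,4,5$ respectively. The numbers $n_{(1,\sigma)}$ are at least $3$, $8$, $20$ respectively. So only non-linear characters of proper centralisers contribute to $T$. There is one for the dihedral centraliser of order $8$ when $k\geqslant4$, with $n_{(x,\sigma)}=4$. There are two for the centraliser of order $12$ when $k=5$, with $n_{(x,\sigma)}=6$. Thus $T=\frac1{18}$ if $c=12$, and $T\leqslant\frac1{16}+\frac1{18}<\frac18$ if $c\leqslant8$. Either way $T<1/c$, a contradiction.
\end{proof}

\subsection*{Descent}

\begin{lem}\label{lem:clifford}
Let $\pi:\bG\to\bG'$ be an isotypic morphism of connected reductive groups, and let $\rho\in\Irr(G')$ detect $u$. In $X=\Irr(G'/\pi(G))$, let $X_\rho$ be the stabiliser of $\rho$, and let $X_u$ be the subgroup of characters trivial on $C_{G'}(u)$.
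\begin{enumerate}
\item[(a)] The character $\rho\circ\pi$ is multiplicity free with $|X_\rho|$ constituents, and $X_\rho\leqslant X_u$.
\item[(b)] $|X_u|=|A_{\bG}(u)^F|/|A_{\bG'}(u)^F|$.
\item[(c)] If $X_\rho=X_u$, then a constituent of $\rho\circ\pi$ detects $u$ in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:compat} exactly one constituent $\chi$ of $\rho\circ\pi$ has $m(u,\chi)\neq0$. It has multiplicity one, and $m(u,\chi)=1$. By Clifford's theorem $\rho\circ\pi$ is multiplicity free. Let $I\leqslant G'$ be the inertia group of $\chi$. As $G'/\pi(G)$ is abelian, $|X_\rho|=\langle\rho\circ\pi,\rho\circ\pi\rangle=[G':I]$. Since $\rho$ is induced from $I$, it follows that $X_\rho=\Irr(G'/I)$. The uniqueness of $\chi$ and \eqref{eq:compat} give $C_{G'}(u)\leqslant I$. This proves (a).

The $G'$-class of $u$ is a union of $|X_u|$ classes of $G$ of equal size. Isogenous connected groups have equally many rational points, so $|G|/|C_{\bG}(u)^{\circ F}|=|G'|/|C_{\bG'}(u)^{\circ F}|$. Comparing class sizes gives (b).

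In (c) we have $I=\pi(G)C_{G'}(u)$. Let $v\in\cO_u^F$ satisfy $m(v,\chi)\neq0$. Then $m(v,\rho)\neq0$, so $v={}^gu$ for some $g\in G'$. Now $m(u,{}^{g^{-1}}\chi)\neq0$, so $g\in I$. Hence $v$ is $G$-conjugate to $u$.
\end{proof}

\section{$F$-stable Optimal Pairs}\label{sec:stable}

\begin{pa}\label{pa:K}
In this section and the next, $\bG$ is simple and adjoint, $\cO$ is an $F$-stable unipotent class, and we use the notation of \ref{pa:centre}. Let $\Omega_{\cO}\leqslant\Omega$ be the annihilator of $Z\cap C_{\bG_{\simc}}(u)^\circ$, where $u\in\cO$. This group is $F$-stable and has order $|A_{\bG_{\simc}}(u)|/|A_{\bG}(u)|$.

For the morphism $\bG_{\simc}\to\bG$ we write $K_\rho$ and $K_u$ in place of $X_\rho$ and $X_u$. Thus $K_u$ is the annihilator of
\[
N_u=Z\cap\{x^{-1}F(x)\mid x\in C_{\bG_{\simc}}(u)\}.
\]
By Lang's theorem $N_u$ contains $Z\cap C_{\bG_{\simc}}(u)^\circ$, so $K_u\leqslant\Omega_{\cO}^F$.
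\end{pa}

\begin{lem}\label{lem:stab}
Every maximal pair $(s,E)$ over $\cO$ satisfies $\Omega_{s,E}\leqslant\Omega_{\cO}$.
\end{lem}

\begin{proof}
The statement does not involve $F$. So we may replace $F$ by a power which fixes $s$ and acts trivially on $\bW$ and $\Omega$. Let $\rho\in\cF(s,E)$ correspond to the principal series unipotent character labelled by $E$. It is fixed by $\Omega_{s,E}$ and has $n_\rho=f_E$. By \ref{pa:criterion} it detects some $u\in\cO^F$, and Lemma~\ref{lem:clifford} gives $\Omega_{s,E}\leqslant K_\rho\leqslant K_u\leqslant\Omega_{\cO}$.
\end{proof}

We call a maximal pair over $\cO$ \emph{optimal} if $\Omega_{s,E}=\Omega_{\cO}$. Translating by $\Omega$ preserves optimality.

\begin{pa}\label{pa:alcove}
Suppose that $\bG$ is not of type $\ty A$. Let $\tilde I$ be the set of nodes of the extended Dynkin diagram of $\bH$, in Bourbaki's numbering. Let $Y$ be the coroot lattice of $\bH$, and identify $\bT^\star$ with $(\mathbb{Q}/\mathbb{Z})_{p'}\otimes Y$. The fundamental alcove has vertices $\varpi_i^\vee/m_i$ for $i\in\tilde I$. Here the $\varpi_i^\vee$ are the fundamental coweights, the $m_i$ are the coefficients of the highest root, $\varpi_0^\vee=0$ and $m_0=1$. The group $\Omega$ acts on the alcove by diagram automorphisms, and this corresponds to its action by translation on $\bT^\star/\bW$.

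Lusztig's theorem \cite[Theorem 1.5, 1.8 and 1.11]{Lus09} provides the following data:
\begin{itemize}
\item a subgroup $\Omega'\leqslant\Omega$ of order $|A_{\bG_{\simc}}(u)|/|A_{\bG}(u)|$ and an $\Omega'$-orbit $\Sigma\subseteq\tilde I$;
\item an $\Omega'$-invariant special character $E$ of the reflection subgroup $\bW_{\tilde I\setminus\Sigma}$, with $j(E)=E_{\cO}$ and $f_E=|A_{\bG}(u)|$.
\end{itemize}
Let $x$ be the barycentre of the vertices in $\Sigma$. As $p$ is good, $x$ defines an element $s\in\bT^\star$. By \cite[Theorem 5.1]{Bon05} we have $\bW(s)=\bW_{\tilde I\setminus\Sigma}$, and the pair $(s,E)$ is quasi-isolated. The order of $s$ modulo $\Omega$ is $m_i|\Sigma|$, for $i\in\Sigma$. Since $\Omega'\leqslant\Omega_{s,E}$, Lemma~\ref{lem:stab} shows that $\Omega'=\Omega_{\cO}$ and that the pair is optimal.

If $\Omega_{\cO}=1$ and $\bW(s)$ is a product of symmetric groups, we have some extra freedom:
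\begin{enumerate}
\item[($\dagger$)] either $E=\sgn$, or the single node in $\Sigma$ may be replaced by a different node.
\end{enumerate}
Indeed, if $E\neq\sgn$, then $E$ is $j$-induced from the sign character of $\bW_J$ for a proper subset $J$ of $\tilde I\setminus\Sigma$. Choose a node $i\notin J\cup\Sigma$, and $j$-induce the same sign character to $\bW_{\tilde I\setminus\{i\}}$. This gives a pair over $\cO$. It is optimal because $A_{\bG}(u)$ and $\Omega_{\cO}$ are trivial.
\end{pa}

\begin{prop}\label{prop:stable}
There is an $F$-stable quasi-isolated optimal pair over $\cO$.
\end{prop}

\begin{proof}
\emph{Type $\ty A_{n-1}$.} Let $\lambda$ be the partition of $\cO$. The order $e$ of $\Omega_{\cO}$ is the $p'$-part of the greatest common divisor of the parts of $\lambda$. Let $s\in\mathrm{SL}_n$ be diagonal with characteristic polynomial $(t^e+(-1)^e)^{n/e}$, so that $\bW(s)=\fS_{n/e}^{\,e}$. Let $E$ be the product of $e$ copies of the character labelled by $\lambda/e$. Then $(s,E)$ is quasi-isolated \cite{Bon05} and lies over $\cO$ \cite[3.2]{Lus09}. The set of eigenvalues is stable under multiplication by $e$th roots of unity and under $t\mapsto t^{\pm q}$. So the pair is optimal and $F$-stable.

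In the other types we start from the pair of \ref{pa:alcove}. On $\bT^\star$ we have $F(t)=\tau(t)^q$, where $\tau$ is a diagram automorphism. As in \cite[\S6]{Tay14}, we make use of the longest element of $\bW$. It suffices to arrange that
\begin{enumerate}
\item[(i)] $\tau$ fixes $(s,E)$;
\item[(ii)] $(s^{-1},E)$ is $\bW$-conjugate to $(s,E)$;
\item[(iii)] the order of $s$ modulo $\Omega_{\cO}$ is $1$, $2$, $3$, $4$ or $6$.
\end{enumerate}
For then $q\equiv\pm1$ modulo this order, so $F(s,E)=(zs^{\pm1},E)$ with $z\in\Omega_{\cO}=\Omega_{s,E}$.

\emph{The cases with $\tau=1$ and $-1\in\bW$.} Here (i) and (ii) are automatic. In types $\ty B_n$ and $\ty C_n$, and in type $\ty D_n$ with $n$ even, each barycentre satisfies $4x\in Y$, so (iii) holds. In type $\ty E_7$ the vertices $0,1,\dots,7$ give elements of order $1,2,4,3,4,6,2,2$, which settles the case $\Omega_{\cO}=1$. For the $\Omega$-orbits in this type we have $m_i|\Sigma|\in\{2,4,6\}$.

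In types $\ty G_2$, $\ty F_4$ and $\ty E_8$ the order of $s$ is $m_i$. So (iii) holds except for the node of $\ty E_8$ with $m_i=5$. There $\bW(s)$ has type $\ty A_4\ty A_4$, and by $(\dagger)$ we may assume $E=\sgn$. There is only one semisimple class with a centraliser of this type, so the pair is $F$-stable.

\emph{Type $\ty E_6$.} Let $\gamma$ be the non-trivial diagram automorphism. As $-\gamma\in\bW$, both (i) and (ii) hold once $\gamma$ fixes $(s,E)$. If $\Omega_{\cO}=1$, we translate by $\Omega$ so that $\Sigma$ is $\{0\}$, $\{2\}$ or $\{4\}$. Then $s$ is fixed by $\gamma$ and has order $1$, $2$ or $3$. In the first two cases $\gamma$ is an inner automorphism of $\bW(s)$. In the third we may assume $E=\sgn$ by $(\dagger)$.

If $\Omega_{\cO}=\Omega$, then $\Sigma$ is $\{4\}$, $\{0,1,6\}$ or $\{2,3,5\}$. The element $s$ is fixed by $\gamma$ and has order $3$, $3$ or $6$ modulo $\Omega$. The group $\bW(s)$ has type $\ty A_2^3$, $\ty D_4$ or $\ty A_1^4$. In each case a character invariant under the rotation of order $3$ is also invariant under $\gamma$.

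\emph{Type $\ty D_4$ with $\tau$ of order $3$.} Conditions (ii) and (iii) hold as above. The group $\Omega_{\cO}$ is $\tau$-stable, so it is $1$ or $\Omega$. If $\Omega_{\cO}=1$, then by $(\dagger)$ and translation we may assume either that $(s,E)=(1,E_{\cO})$, or that $\Sigma=\{2\}$ and $E=\sgn$. If $\Omega_{\cO}=\Omega$, then either $\Sigma=\{0,1,3,4\}$ and $\bW(s)$ has order $2$, or $\Sigma=\{2\}$ and $E$ is the trivial or the sign character. In every case (i) holds.

\emph{Type $\ty D_n$ with $n$ odd or $\tau$ of order $2$.} Take the usual coordinates, in which $Y$ is the set of integer vectors with even sum. Let $\gamma$ change the sign of the last coordinate, so that $\tau\in\{1,\gamma\}$. One of $-1$ and $-\gamma$ lies in $\bW$, so (i) and (ii) hold once $\gamma$ fixes $(s,E)$. In the present cases $\cO$ is $\gamma$-stable, that is, $E_{\cO}$ is non-degenerate. Hence $\Omega_{\cO}$ is $1$, $\langle\omega\rangle$ or $\Omega$, where $\omega$ acts on $\tilde I$ as $(0,1)(n-1,n)$.

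Suppose that $\Omega_{\cO}=\Omega$. Then $x=((\frac12)^a,(\frac14)^{n-2a},0^a)$ with $1\leqslant a\leqslant n/2$, where exponents denote repeated entries. So $s^4\in\Omega$, and $\bW(s)=\bW(\ty D_a)\times\fS_{n-2a}\times\bW(\ty D_a)$. The element $\omega$ induces the graph automorphism on both outer factors, while $\gamma$ induces it on the last factor only. Since $\omega$ fixes $E$, the pair is fixed by $\gamma$.

Suppose that $\Omega_{\cO}\leqslant\langle\omega\rangle$. After translating, $x=((\frac12)^a,0^{n-a})$ with $0\leqslant a<n$. So $s^4=1$ and $\gamma(s)=s$. If $a=0$, then $E=E_{\cO}$ is fixed by $\gamma$. Otherwise write $E=E_1\boxtimes E_2$ on $\bW(\ty D_a)\times\bW(\ty D_{n-a})$. The degenerate characters of $\bW(\ty D_m)$ are exactly those $j$-induced from the sign character of a parabolic subgroup $\prod_i\fS_{2k_i}$ with $\sum_i2k_i=m$, see \cite[\S5]{Tay14}. If $E_1$ and $E_2$ were both degenerate, then $E_{\cO}$ would be degenerate too, by transitivity. Translating by an element of $\Omega\setminus\langle\omega\rangle$ exchanges the two factors. So we may assume that $E_2$ is non-degenerate, and then $\gamma$ fixes $(s,E)$.
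\end{proof}

\section{The Action of Linear Characters}\label{sec:linear}

\begin{prop}\label{prop:key}
Let $\bG$ be simple and adjoint, and let $(s,E)$ be an $F$-stable optimal pair over $\cO$. If $\rho\in\cF(s,E)$ detects $u$, then $K_\rho=K_u$. Moreover one of the following holds.
\begin{enumerate}
\item[(I)] $K_\rho=\Omega_{\cO}^F$ for all $\rho\in\cF(s,E)$.
\item[(II)] $\bG$ is of type $\ty B$ or $\ty D$, $F$ acts trivially on $Z$, and $A_{\bG_{\simc}}(u)$ has centre $Z$ and derived subgroup $\langle\vartheta\rangle$. Of the $f_E^2$ members of $\cF(s,E)$, exactly $f_E$ have $K_\rho=\Omega$. For the others $K_\rho$ is the annihilator $\vartheta^\perp$ of $\vartheta$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cF=\cF(s,E)$ and $K=\Omega_{\cO}^F$. By optimality $K$ is the stabiliser of $\cF$ in $\Omega^F$. If $K$ stabilises every essential component, then (I) holds by Lemma~\ref{lem:essential} and (F4). For $\rho$ detecting $u$ we then have $K=K_\rho\leqslant K_u\leqslant K$, as required.

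Otherwise Lemma~\ref{lem:essential} shows that $\bG$ is of type $\ty B$ or $\ty D$ and that there are two essential components. They are exchanged by some $z\in K$ with $z(\vartheta)=-1$. As $z\in\Omega_{\cO}$, we have $\vartheta\notin C_{\bG_{\simc}}(u)^\circ$. Also $|A_{\bG}(u)|=f_E>1$. So \ref{pa:components} gives the structure of $A_{\bG_{\simc}}(u)$ stated in (II), and $\Omega_{\cO}=\Omega$. As $z$ is $F$-fixed, we have $\vartheta\notin(F-1)Z$. But $(F-1)Z\leqslant\langle\vartheta\rangle$, because $|Z/\langle\vartheta\rangle|\leqslant2$. Hence $F$ is trivial on $Z$, and $K=\Omega$.

By (F4) the subgroup $\vartheta^\perp$, of index $2$ in $\Omega$, fixes $\cF$ pointwise. Write $\cF=\cF_1\times\cF_2$ according to the two essential components. Then $z$ acts as an involution which exchanges the two factors, so it has $|\cF_1|=|\cF_2|$ fixed points. As $|\cF|=f_E^2$, this number is $f_E$. So (II) holds.

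We claim that at most one $G$-class of elements $v\in\cO^F$ has $K_v=\Omega$. For such a $v$ we have $N_v=1$. Let $a\in A_{\bG_{\simc}}(v)$. Since $F$ is trivial on $A_{\bG}(v)$, we have $a^{-1}F(a)\in Z$. By Lang's theorem in $C_{\bG_{\simc}}(v)^\circ$, this element lies in $N_v$. So $F$ is trivial on $A_{\bG_{\simc}}(v)$. Any other $v'\in\cO^F$ is obtained by twisting $v$ with some $b\in A_{\bG_{\simc}}(v)$, and $F$ acts on $A_{\bG_{\simc}}(v')$ as conjugation by $b$. If also $K_{v'}=\Omega$, then $b$ is central, so $b\in Z$. Its image in $A_{\bG}(v)$ is then trivial, so $v'$ is $G$-conjugate to $v$. This proves the claim.

By Proposition~\ref{prop:detect}, each of the $f_E$ characters fixed by $\Omega$ detects some $v$, and then $K_v=\Omega$ by Lemma~\ref{lem:clifford}(a). By the claim they all detect the same element $u_0$. By Proposition~\ref{prop:detect} again, no other member of $\cF$ detects $u_0$. So $K_\rho=K_u=\Omega$ if $u$ is conjugate to $u_0$. For any other $u$ we have $\vartheta^\perp=K_\rho\leqslant K_u\neq\Omega$, and hence $K_u=K_\rho$.
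\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The group $\bG_{\ad}$ is a direct product of simple adjoint groups. Choose one factor $\bG_i$ from each $F$-orbit, and let $k_i$ be the length of that orbit. Then $G_{\ad}\cong\prod_i\bG_i^{F^{k_i}}$. Apply Proposition~\ref{prop:stable} to $(\bG_i,F^{k_i})$ and the corresponding component of $\cO$, and transport the resulting pair along the orbit by $F$. The product is an $F$-stable, quasi-isolated and maximal pair $(s,E)$ over $\cO$. It is $d$-good by Proposition~\ref{prop:good}.

The family $\cF(s,E)$ is the product of the families of the factors. The numbers $m(u,\rho)$, $n_\rho$ and $|A_{\bG_{\ad}}(u)^F|$ are multiplicative. In particular, $\rho=\boxtimes_i\rho_i$ detects $u=(u_i)$ if and only if each $\rho_i$ detects $u_i$. So (a) follows from Proposition~\ref{prop:detect}.

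Let $\rho$ detect $u$. Then $n_\rho=|A_{\bG_{\ad}}(u)^F|$ by \ref{pa:criterion}. The groups $K_\rho$ and $K_u$, defined by the simply connected cover of $\bG_{\ad}$, are direct products over the factors. So $K_\rho=K_u$ by Proposition~\ref{prop:key}. This cover factors through $\pi:\bG\to\bG_{\ad}$. Hence, with $X=\Irr(G_{\ad}/\pi(G))$, we have
\[
X_\rho=X\cap K_\rho=X\cap K_u=X_u .
\]
By Lemma~\ref{lem:clifford} a constituent $\chi_u$ of $\rho\circ\pi$ detects $u$, and $n_{\chi_u}=|X_u|\,n_\rho=|A_{\bG}(u)^F|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kaw}]
We argue as in \cite[Lemma 4.2]{GH08}. Order the unipotent classes of $G$ by the dimension of their $\bG$-classes. By (G1) and Theorem~\ref{thm:A}, the integer matrix $(\langle\Gamma_v,\chi_u^*\rangle)_{u,v}$ is unitriangular. So the $\Gamma_v$ form a basis of the space of unipotently supported class functions. If $\varphi=\sum_vc_v\Gamma_v$ is a virtual character, then all $\langle\varphi,\chi_u^*\rangle$ are integers. Inverting the matrix over $\mathbb{Z}$ shows that all $c_v$ are integers.
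\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) If (P1) and (P3) hold, then $|A_{\btG}(u)|=n_\rho\leqslant f_E\leqslant|A_{\btG}(u)|$ by (F2) and Proposition~\ref{prop:GH}. So the pair is maximal, and Proposition~\ref{prop:good} applies.

(b) Take the pair of Proposition~\ref{prop:stable}, and let $\rho$ be a member of its family detecting the well-chosen element $u$. We always have $|A_{\bG}(u)^F|\leqslant|Z_{\bG}(u)^F||A_{\btG}(u)^F|$, so $F$ is trivial on $A_{\btG}(u)$. The proof of Theorem~\ref{thm:A} gives $n_\rho=|A_{\btG}(u)|$ and $r(\rho)n_\rho=|A_{\bG}(u)^F|$. So (P1)--(P4) hold.

Property (P5) now says that $r(\rho')=|X\cap K_{\rho'}|$ is constant on the family. This is clear in case (I) of Proposition~\ref{prop:key}. In case (II), $X$ is the annihilator in $\Omega$ of the kernel of $\bG_{\simc}\to\bG$. If this kernel contains $\vartheta$, then $X\leqslant\vartheta^\perp$, and $r$ is again constant. If it does not, then $\bG$ is a spin or half-spin group and $A_{\bG}(u)$ is non-abelian, so $(*)$ holds. In this last case $X\cap\vartheta^\perp$ has index $2$ in $X$, and the values of $r$ are those described in (c).

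(c) Assume $(*)$. It remains only to show that no pair satisfies (P1), (P3) and (P5), since the pair in (b) must then fall into the last case above. Let $(s,E)$ be any $F$-stable pair of $\btG$ satisfying (P1) and (P3). As $A_{\bG}(u)$ is non-abelian, twisting $u$ if necessary gives $v\in\cO^F$ such that $F$ is non-trivial on $A_{\bG}(v)$.

By (a) and Lemma~\ref{lem:row}, some $\rho'\in\cF(s,E)$ has $m(v,\rho')\neq0$. By (P1) and (F2) we have $n_{\rho'}=|A_{\btG}(v)|$. So, by \ref{pa:criterion}, $F$ is trivial on $A_{\btG}(v)$ and $\rho'$ detects $v$. Lemma~\ref{lem:clifford}, applied to $\bG\to\btG$, gives
\[
r(\rho')\leqslant\frac{|A_{\bG}(v)^F|}{|A_{\btG}(v)|}<\frac{|A_{\bG}(v)|}{|A_{\btG}(v)|}=|Z_{\bG}(u)|=|Z_{\bG}(u)^F| .
\]
So (P5) fails.
\end{proof}

\end{document}
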